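\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{Singularity resolution in gravitational collapse from 2D matter with negative central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spherically reduced Einstein gravity coupled to the Polyakov action is a standard model of black hole backreaction. For negative central charge $C$, its static solutions have been found numerically to be horizonless and nonsingular. Dynamical singularity resolution has so far been obtained in exactly solvable variants of the CGHS model. We prove it for the reduced Einstein theory, without any small parameter. For arbitrary smooth characteristic data, the evolution can end at finite null coordinates only on a spacelike de Sitter infinity, where $r\to0$ and $R\to24\pi/(|C|\hbar G)$. Every nonzero pulse of positive energy sent into the flat vacuum forms a black hole with such an interior. The resulting two-dimensional spacetime is causally geodesically complete, and its curvature is bounded along every causal curve. We also prove that the static solutions are regular for every mass, and that arbitrarily weak pulses destabilize them. The de Sitter theorem holds for a class of dilaton theories that includes Strominger's ghost-corrected CGHS model.
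\end{abstract}

\section{Introduction}

Quantum fields on a curved spacetime carry a vacuum stress--energy tensor, and where this tensor becomes large it must be allowed to act on the geometry \cite{BD}. Whether such backreaction can remove the singularity of a black hole is an old question. Two-dimensional dilaton gravity is one of the few settings in which it reduces to a closed system of differential equations. The vacuum polarization of conformal matter is then controlled by one number, the central charge $C$.

For $C>0$, the backreacted Schwarzschild geometry in the Boulware state loses its horizon but remains singular \cite{FFNOS,ABCG}. Negative values behave differently. Strominger \cite{Strominger} included the Faddeev--Popov ghosts in the Callan--Giddings--Harvey--Strominger (CGHS) model \cite{CGHS}. He found regularity along the leading edge of a shock wave, and a de Sitter interior for small static black holes. He left open the case of large black holes and the absence of singularities in the full evolution. Potaux, Sarkar and Solodukhin \cite{PSS} obtained regular geometries in the solvable Russo--Susskind--Thorlacius (RST) model \cite{RST}. Recently, Garc\'ia-P\'erez, Mara\~n\'on-Gonz\'alez, Navarro-Salas and Pla \cite{GMNP} showed that collapse is nonsingular everywhere in a solvable model equivalent to RST with negative central charge.

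No general solution is known for spherically reduced Einstein gravity. For this theory, del R\'io, Mara\~n\'on-Gonz\'alez and Navarro-Salas \cite{RMN,MRN} studied static solutions by numerical integration and a phase portrait. They found a regular horizonless geometry that extends through $r=0$, and argued that the sign of $C$ is responsible.

In this work we treat the time-dependent equations of that theory. Theorem~\ref{thm:local} shows that smooth data of any size cannot produce a singularity at finite null coordinates. Theorem~\ref{thm:collapse} gives the global spacetime formed by collapse and proves its completeness. Theorem~\ref{thm:static} proves the static result of \cite{RMN,MRN} and shows that this geometry is unstable. The idea of a de Sitter black hole interior is not new \cite{FMM,Strominger}. Here it is derived from the field equations for general data. All arguments are analytic.

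\section{Effective semiclassical theory}

We use the action of \cite{RMN,MRN}, with the area radius $r$ as dilaton:
\begin{equation}
S=\int d^2x\sqrt{-g}\left\{\frac1{2G}\left[\frac{r^2}{2}R+(\nabla r)^2+1\right]-\frac12\sum_i(\nabla f_i)^2-\frac{\hbar C}{96\pi}R\,\Box^{-1}R\right\}.
\end{equation}
Take $C<0$ and measure lengths in units of $\ell=(|C|\hbar G/12\pi)^{1/2}$. In the gauge $ds^2=-e^{2\rho}du\,dv$, with subscripts $u,v$ denoting derivatives, $R=8e^{-2\rho}\rho_{uv}$ and the field equations are
\begin{gather}
(1+r^2)\rho_{uv}=r_ur_v+\tfrac14e^{2\rho},\qquad r_{uv}=-r\rho_{uv},\label{eom}\\
r(r_{vv}-2\rho_vr_v)=\rho_{vv}-\rho_v^2-T_+(v),\qquad
r(r_{uu}-2\rho_ur_u)=\rho_{uu}-\rho_u^2-T_-(u).\label{con}
\end{gather}
Here $T_\pm=G\sum_i(\partial_\pm f_i)^2+t_\pm$, with $\partial_+=\partial_v$ and $\partial_-=\partial_u$. The chiral functions $t_\pm$ specify the quantum state. The flat vacuum is $\rho=0$, $r=x\equiv(v-u)/2$, $T_\pm=0$.

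\subsection{Effect of the central charge sign}

For $C>0$ the factor $1+r^2$ in \eqref{eom} becomes $r^2-1$, and the equations degenerate at $r=1$. For $C<0$ they are regular for all real $r$. As in \cite{RMN}, we therefore continue solutions through $r=0$.

Following the method of \cite{BC,dA}, we diagonalize the kinetic term with
\begin{equation}
\chi=\rho-\frac{r^2}2,\qquad \Omega=\int_0^r\sqrt{1+s^2}\,ds,\qquad h(\Omega)=\frac{r^2}2 .
\end{equation}
Then $h'=\sigma\equiv r/\sqrt{1+r^2}$, and \eqref{eom} becomes
\begin{equation}\label{sys}
\chi_{uv}=E,\qquad \Omega_{uv}=-h'(\Omega)E,\qquad E\equiv\tfrac14e^{2\chi+2h(\Omega)},
\end{equation}
with $E=e^{2\rho}/4$. In terms of $w=e^{-\chi}$, the constraints \eqref{con} read
\begin{equation}\label{convex}
w_{vv}=(\Omega_v^2-T_+)\,w,\qquad w_{uu}=(\Omega_u^2-T_-)\,w .
\end{equation}
Equations \eqref{sys} imply that $\chi_{vv}-\chi_v^2+\Omega_v^2$ is independent of $u$, and likewise with $u\leftrightarrow v$. Hence every solution of \eqref{sys} satisfies \eqref{convex}, with $T_\pm$ read off from its data. The positive sign of $\Omega_v^2$ and $\Omega_u^2$ in \eqref{convex} makes $w$ almost convex along light rays. This is the mechanism that prevents singularities.

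The next section applies to any system \eqref{sys} with metric $ds^2=-4E\,du\,dv/\V(\Omega)$, provided that
\begin{quote}
(H) $h$ and $\V$ are smooth on $\mathbb R$, $\V>0$, $h(0)=0$, $h'$ is bounded, $\Omega h'(\Omega)>0$ for $\Omega\ne0$, and $h\to\infty$ as $|\Omega|\to\infty$.
\end{quote}
Reduced Einstein gravity satisfies (H) with $\V=1$. In general $\rho=\chi+k(\Omega)$ with $k=h-\frac12\ln\V$, so
\begin{equation}\label{curv}
R=2\V\left[1-k'h'+k''\,\Omega_u\Omega_v/E\right].
\end{equation}

\section{Singularity resolution for arbitrary data}

Prescribe smooth values of $\chi$ and $\Omega$ on the half-lines $\{u=u_0,\,v\ge v_0\}$ and $\{v=v_0,\,u\ge u_0\}$, agreeing at the vertex. Picard iteration gives a unique smooth solution on a maximal domain $\D$. This domain is relatively open in the quadrant, contains the initial lines, and contains the past of each of its points. The solution can be continued as long as $\chi$ and $\Omega$ remain bounded. Let $\Gamma=\overline\D\setminus\D$.

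\begin{theorem}\label{thm:local}
Assume {\rm(H)}. For all such data:
\begin{enumerate}
\item[(a)] $R$ is bounded on every bounded subset of $\D$.
\item[(b)] $\Gamma$ is empty or is a $C^1$ spacelike curve. The functions $w,w_u,w_v,\Omega,R$ extend continuously to $\Gamma$, and there
\[
w=0,\qquad 4w_uw_v=1,\qquad \Omega=0,\qquad R=2\V(0).
\]
\item[(c)] Every causal geodesic that tends to a point of $\Gamma$ has infinite affine length.
\end{enumerate}
\end{theorem}

Thus $\Gamma$ is the conformal infinity of an asymptotically de Sitter region. In reduced Einstein gravity, $r\to0$ and $R\to2/\ell^2$ there. No sign is assumed for $T_\pm$, so any state with smooth $t_\pm$ is allowed.

\begin{proof}
Fix a compact rectangle with past vertex $(u_0,v_0)$ and work in its intersection with $\D$. The letter $c$ denotes positive constants that depend only on the rectangle, the data and the model. We write $X\asymp Y$ for $Y/c\le X\le cY$. Put $a=-w_u$ and $b=-w_v$. Each estimate has a counterpart with $u\leftrightarrow v$, $a\leftrightarrow b$.

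\emph{Step 1: $w$ is Lipschitz.} Let $I=\int_{u_0}^uE\,du'$ and $W=\int_{v_0}^vI\,dv'$. Integrating \eqref{sys} gives
\[
\chi=W+O(1),\qquad \chi_v=I+O(1),\qquad |\Omega|\le c(1+W),\qquad |\Omega_v|\le c(1+I).
\]
Hence $w\le c$ and $b=w\chi_v\ge-cw$. By \eqref{convex}, $b_v=(T_+-\Omega_v^2)w\le c$. Integrating this from $v_0$ yields
\begin{equation}\label{basic}
|b|\le c,\qquad wI\le c,\qquad |\Omega_v|\le\frac cw,\qquad \int_{v_0}^v w\,\Omega_v^2\,dv'\le c .
\end{equation}
Two points of $\D$ can be joined by two null segments in their common past. So $w$ is Lipschitz and extends to $\overline\D$. If $w(p)>0$, the monotone function $W$ is bounded in the past of $p$. Then $\chi$ and $\Omega$ are bounded there, and $p\in\D$. Therefore $\Gamma=\{w=0\}$.

\emph{Step 2: $\Omega$ and $R$ are bounded.} Suppose that $a\le L$, with $L>0$, on the segment from $(u',v)$ to $(u,v)$. Use $b=w\chi_v$, $\chi_{uv}=e^{2h}/4w^2$ and $(1/w)_u=a/w^2\le L/w^2$. At $(u,v)$ we obtain
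\begin{equation}\label{key}
b\ \ge\ \frac1{4L}+w\int_{u'}^u\frac{e^{2h}-1}{4w^2}\,d\tilde u-w\left[\frac1{4Lw}+|\chi_v|\right]_{(u',v)} .
\end{equation}
The integrand is nonnegative. Taking $u'=u_0$ shows that $a\asymp b\asymp1$ wherever $w$ is small.

Let $q=(u,v)$ have $w(q)$ small. On the segment $u-w(q)\le\tilde u\le u$ at fixed $v$, Step 1 gives
\begin{equation}\label{segment}
w\asymp w(q),\qquad |\Omega-\Omega(q)|\le c\,|\tilde u-u|/w(q).
\end{equation}
Since $h'$ is bounded, this segment contributes at least $e^{2h(\Omega(q))}/c$ to $wI$. Thus \eqref{basic} bounds $h(\Omega(q))$, and hence $\Omega(q)$. Where $w$ is not small, Step 1 already bounds $\Omega$. It follows that $E\asymp w^{-2}$ and $|\Omega_u\Omega_v|\le cE$. Equation \eqref{curv} now proves (a).

\emph{Step 3: $\Omega\to0$ inside past light cones.} Take $p\in\Gamma$ and translate it to the origin. Since $a\asymp b\asymp1$ near $p$, we have $w\asymp|u|+|v|$ in its causal past $J^-(p)$. In particular $J^-(p)\setminus\{p\}\subset\D$, so $\Gamma$ contains no null segment.

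We rescale around $p$, as is customary for blow-up curves \cite{CF}. Put $\Omega^\eta(u,v)=\Omega(\eta u,\eta v)$ and $w^\eta(u,v)=w(\eta u,\eta v)/\eta$. These functions are locally bounded and locally equi-Lipschitz on $\{u,v\le0\}\setminus\{0\}$. Every sequence $\eta\to0$ therefore has a subsequence along which they converge locally uniformly. The limits $\bar\Omega,\bar w$ satisfy
\[
|\bar\Omega|\le c,\qquad \bar E\equiv e^{2h(\bar\Omega)}/4\bar w^2\asymp(|u|+|v|)^{-2}.
\]

The last integral in \eqref{basic} converges along the ray $u=0$. By Cauchy--Schwarz, $|\Omega(0,\eta v)-\Omega(0,\eta v')|^2\le o(1)\,|\ln(v/v')|$. So $\bar\Omega(0,v)$ is a constant $\Omega_0$. For $v<0$, equation \eqref{sys} gives
\[
\Omega(u,v)=\Omega(0,v)+\int_u^0du'\int_{v_0}^vdv'\,h'E+O(|u|).
\]
Rescaling and using dominated convergence, we find
\begin{equation}\label{limit}
\bar\Omega(u,v)=\Omega_0+\int_u^0du'\int_{-\infty}^vdv'\,h'(\bar\Omega)\bar E .
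\end{equation}

Suppose $\Omega_0\ge0$; the other sign is symmetric. Let $\nu(z)$ be the supremum of $\max(-\bar\Omega,0)$ over $v<0$, $|u|\le z|v|$. It is bounded and nondecreasing. By (H), $-h'(\bar\Omega)\le c\max(-\bar\Omega,0)$. For $|u|\le z|v|$, equation \eqref{limit} then gives
\[
-\bar\Omega(u,v)\le c\int_{|v|}^\infty\frac{|u|}{s^2}\,\nu\!\left(\frac{|u|}s\right)ds\le c\int_0^z\nu(z')\,dz' .
\]
Gronwall's inequality implies $\nu=0$. Hence $\bar\Omega\ge0$, and \eqref{limit} gives $\bar\Omega\ge\Omega_0$.

If $\Omega_0>0$, then $h'(\bar\Omega)$ has a positive lower bound. By \eqref{limit}, $\bar\Omega$ would exceed a positive multiple of $\ln(1+|u|/|v|)$, which contradicts its boundedness. So $\Omega_0=0$. The argument then applies to both signs, and $\bar\Omega\equiv0$. Thus $\Omega\to0$ at $p$ within $J^-(p)$.

The same is true of $w\Omega_v$ and $w\Omega_u$. Indeed, for fixed $u'<0$ and $u\ge u'$,
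\begin{equation}\label{split}
|w\Omega_v|\le w\,|\Omega_v(u',v)|+wI\sup_{u'\le\tilde u\le u}|h'(\Omega(\tilde u,v))| ,
\end{equation}
and we let first $(u,v)\to p$ and then $u'\to0$.

\emph{Step 4: continuity at $\Gamma$.} Since $a_u\le c$ and $b_v\le c$, the positive limits $a_*=\lim_{u\uparrow0}a(u,0)$ and $b_*=\lim_{v\uparrow0}b(0,v)$ exist. By \eqref{convex} and Step 3, $w^\eta_{uu}$ and $w^\eta_{vv}$ tend to zero locally uniformly. So $\bar w$ is affine in each variable. It grows at most linearly, and therefore $\bar w=a_*|u|+b_*|v|$. The limiting equation $-(\ln\bar w)_{uv}=1/4\bar w^2$ gives $4a_*b_*=1$.

Now let $q\to p$ in $\D$ from any direction. We have $a(u,v)\le a(u',v)+c(u-u')$ for $u\ge u'$, and $a$ is continuous at $(u',0)$ for $u'<0$. Hence $\limsup a\le a_*$, and similarly $\limsup b\le b_*$.

Given $\epsilon>0$, we may thus apply \eqref{key} with $L=a_*+\epsilon$ and a fixed $u'<0$ close to zero. Its last term tends to zero as $q\to p$. Since $\epsilon$ is arbitrary and $b_*=1/4a_*$, we obtain
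\[
b\to b_*,\qquad w(q)\int_{u-w(q)}^u\frac{e^{2h}-1}{w^2}\,d\tilde u\to0 .
\]
By \eqref{segment}, the second limit forces $\Omega(q)\to0$. Then \eqref{split} gives $w\Omega_v\to0$. By symmetry, $a\to a_*$ and $w\Omega_u\to0$. Equation \eqref{curv} gives $R\to2\V(0)$.

The set $\Gamma$ is the boundary of a past set and contains no null segment. It is therefore the graph of a continuous, strictly decreasing function $u_*(v)$. Evaluate $w$ at the latest common past point of two nearby points of $\Gamma$, by integrating $a$ from one and $b$ from the other. This gives $du_*/dv=-b/a$ and proves (b).

\emph{Step 5: geodesics.} Near $p$ we have $e^{2\rho}\asymp w^{-2}$. Since $w$ is Lipschitz, the affine length $\int e^{2\rho}dv$ or $\int e^{2\rho}du$ of a null geodesic ending at $p$ diverges. A timelike geodesic obeys
\begin{equation}\label{geo}
\ddot u=-2\rho_u\dot u^2,\qquad \ddot v=-2\rho_v\dot v^2,
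\end{equation}
so that $\frac d{d\tau}\ln(\dot u/\dot v)=-2(\rho_u\dot u-\rho_v\dot v)$. Because $w\rho_u\to a_*$ and $w\rho_v\to b_*$, the ratio $\dot u/\dot v$ decreases when large and increases when small. It stays in a compact subset of $(0,\infty)$. The normalization $e^{2\rho}\dot u\dot v=1$ then bounds $|\dot w|/w$. Reaching $w=0$ takes infinite proper time.
\end{proof}

The following criterion shows when $\Gamma$ must be present.

\begin{lemma}\label{lem:liouville}
Let $\chi$ be continuous on $[0,p_1]\times[0,p_2]$ and satisfy $\chi\ge\kappa+\frac14\int_0^u\!\int_0^ve^{2\chi}$, with $\kappa$ constant. Then $p_1p_2e^{2\kappa}<4$.
\end{lemma}

\begin{proof}
The Picard iterates of the corresponding equality, started from $\kappa$, stay below $\chi$. They increase to the Liouville solution $\kappa-\ln(1-e^{2\kappa}uv/4)$, which diverges at $uv\,e^{2\kappa}=4$.
\end{proof}

The lemma applies to \eqref{sys} because $E\ge e^{2\chi}/4$.

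\section{Gravitational collapse}

We return to reduced Einstein gravity and choose the in-vacuum $t_\pm=0$. A classical pulse comes in from past null infinity, so that $T_-=0$ and $T_+=T(v)$. We assume that $T$ is smooth, nonnegative, not identically zero, and supported in $[0,v_1]$. Define $F$ by $F''=2T$ and $F=0$ for $v\le0$. Then $F'/2G$ is the energy that has entered by advanced time $v$. We require the flat vacuum for $v\le0$, and the Vaidya asymptotics
\begin{equation}\label{vaidya}
\rho=O(u^{-2}),\qquad r=x-\frac{F(v)}{2x}+O(u^{-2})\qquad(u\to-\infty),
\end{equation}
locally uniformly in $v$.

\begin{theorem}\label{thm:collapse}
For every such $T$ there is a unique maximal solution. It has the following properties.
\begin{enumerate}
\item[(a)] Its domain is $\D=\{u<u_*(v)\}$. There are finite numbers $u_c$ and $v_c$ such that $u_*=\infty$ for $v\le v_c$, while on $(v_c,\infty)$ the function $u_*$ decreases strictly from $\infty$ to $u_c$. The curve $\Gamma=\{u=u_*(v)\}$ is a de Sitter infinity as in Theorem~\ref{thm:local}.
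\item[(b)] In the exterior $u<u_c$ we have $r_v>0$, and $r\to+\infty$ as $v\to\infty$. In the exterior $v<v_c$ we have $r_u<0$, and $r\to-\infty$ as $u\to\infty$. In both, $0\le R\le c/(1+r^2)$ for one constant $c$.
\item[(c)] Every inextendible causal geodesic is complete to the future and to the past. The curvature is bounded along every causal curve.
\end{enumerate}
\end{theorem}

By (a), every future-inextendible causal curve in $\D\cap\{u>u_c,\ v>v_c\}$ ends on $\Gamma$. This region is a black hole, with event horizons on $u=u_c$ and $v=v_c$. The proof occupies the rest of this section.

\subsection{A comparison principle}

Put $A=\chi+\Omega$ and $B=\chi-\Omega$. The equations become
\begin{equation}\label{AB}
A_{uv}=P\equiv(1-\sigma)E,\qquad B_{uv}=Q\equiv(1+\sigma)E,\qquad \chi_{vv}=A_vB_v+T_+ .
\end{equation}
Regard $P$ and $Q$ as functions of $(A,B)$. With $s=1/(1+r^2)$, their derivatives are
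\begin{equation}\label{jac}
\begin{gathered}
\partial_AP=\partial_BQ=\left(s-\tfrac12s^2\right)E,\\
\partial_BP=\left[(1-\sigma)^2+\tfrac12s^2\right]E,\qquad
\partial_AQ=\left[(1+\sigma)^2+\tfrac12s^2\right]E .
\end{gathered}
\end{equation}
All four are positive. By the mean value theorem, the difference of two solutions obeys a linear Volterra system with nonnegative kernel. If the free terms of this system are nonnegative, its Neumann series shows that the difference is nonnegative.

\subsection{Past null infinity}

Let a superscript $0$ denote the flat vacuum, and set $\alpha=A-A^0$, $\beta=B-B^0$. The conditions \eqref{vaidya} lead to
\begin{equation}\label{int}
\alpha=\int_{-\infty}^u\!\int_0^v(P-P^0),\qquad \beta=F+\int_{-\infty}^u\!\int_0^v(Q-Q^0).
\end{equation}
The original fields are recovered from
\begin{equation}\label{recover}
\Omega(r)-\Omega(x)=\frac{\alpha-\beta}2,\qquad \rho=\alpha-\int_x^r\left(\sqrt{1+\xi^2}-\xi\right)d\xi .
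\end{equation}

Fix $\bar v>0$. On $\{u\le-U,\ 0\le v\le\bar v\}$, use the norm $\sup(u^2|\alpha|+|\beta|)$ and the ball of radius $F(\bar v)+1$. In this ball, \eqref{recover} gives $r-x=O(|u|^{-1})$ and $\rho=O(u^{-2})$. By \eqref{jac},
\[
\partial_AP=\partial_BQ=O(u^{-2}),\qquad \partial_BP=O(u^{-4}),\qquad \partial_AQ=O(1).
\]
The right side of \eqref{int} therefore has Lipschitz constant $O(1/U)$, and it is a contraction for large $U$. The same estimate gives uniqueness in any larger ball.

The fixed point satisfies $P-P^0=O(u^{-4})$ and $Q-Q^0=O(u^{-2})$. Hence $\alpha=O(|u|^{-3})$ and $\beta-F=O(|u|^{-1})$. These bounds hold for every $v$-derivative, by induction: \eqref{recover} controls $j$ derivatives of $P-P^0$ and $Q-Q^0$ by $j$ derivatives of $\alpha$ and $\beta$, and \eqref{int} gains one derivative. Thus \eqref{vaidya} holds and may be differentiated in $v$. Differentiating \eqref{int} in $u$ also gives $r_u=-\frac12+O(u^{-2})$.

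As $u\to-\infty$, the quantity $\chi_{vv}-A_vB_v$ tends to $F''/2=T$. It is independent of $u$, so it equals $T$ everywhere. The other constraint holds on $v=0$, and hence everywhere. We now evolve from $u=-U$ and $v=0$ by Theorem~\ref{thm:local}, and let $\bar v\to\infty$. This defines the maximal solution.

The comparison principle gives $\alpha,\beta\ge0$, and so $P\ge P^0$ and $Q\ge Q^0$. We also have $A^0_v=\frac12(\sqrt{1+x^2}-x)>0$ and $B^0_u=\frac12(\sqrt{1+x^2}+x)>0$. Equations \eqref{int} then yield, throughout $\D$,
\begin{equation}\label{signs}
A_v>0,\qquad B_u>0,\qquad \chi-\chi^0\ge F/2,\qquad (\chi-\chi^0)_u\ge0 .
\end{equation}

\subsection{Formation of the black hole}

Suppose the square $[t,t+1]^2$ lies in $\D$. On it $-\frac18\le\chi^0=-x^2/2\le0$, and $\chi^0(t,t)=0$. By \eqref{signs},
\[
\chi(t,v)+\chi(u,t)-\chi(t,t)\ge\tfrac12F(t)-\tfrac14 .
\]
Lemma~\ref{lem:liouville} gives $F(t)<\frac12+\ln4$. But $F(t)\to\infty$, so $\Gamma$ is not empty.

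By Theorem~\ref{thm:local}, $\Gamma$ is the graph of a strictly decreasing function on an interval $(v_c,\infty)$, with $v_c\ge0$. This function diverges at $v_c$, because $\Gamma$ has no null segment. For sufficiently negative $u$ we have $w_v(u,v_1)>0$. For $v\ge v_1$, $w$ is convex in $v$ by \eqref{convex}. Such rays never reach $w=0$, so $u_c=\lim_{v\to\infty}u_*(v)$ is finite. This proves (a).

\subsection{The exteriors}

Fix $u_1<u_2<u_c$. If $\chi$ were bounded below on the ray $\{u=u_1,\ v\ge0\}$, Lemma~\ref{lem:liouville} would be contradicted on a long rectangle in the strip $u_1\le u\le u_2$. So $w$ is unbounded on this ray. By convexity, $\chi_v<0$ for large $v$ and $\chi\to-\infty$. Since $\Omega=A-\chi$ and $A_v>0$, we find that $r\to+\infty$, and that $r_v>0$ wherever $\chi_v<0$.

The same argument applies to rays of constant $v<v_c$, using $\Omega=\chi-B$ and $B_u>0$. On them $\chi_u<0$ for large $u$, $r\to-\infty$, and $r_u<0$ wherever $\chi_u<0$.

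To control the curvature, define
\begin{gather*}
y=1-(\nabla r)^2=1+\frac{r_ur_v}E,\qquad \mu=\sqrt{1+r^2}\;y,\\
n_+=-\sqrt{1+r^2}\,(r_{vv}-2\rho_vr_v),\qquad n_-=\sqrt{1+r^2}\,(r_{uu}-2\rho_ur_u).
\end{gather*}
The function $\mu$ is a regularized Misner--Sharp mass, and $R=2y/(1+r^2)$. Differentiating and using \eqref{eom} gives
\begin{align}
\mu_v&=-\frac{r_un_+}E,&\partial_un_+&=\frac{3Er_v\,\mu}{(1+r^2)^2},\label{plus}\\
\mu_u&=\frac{r_vn_-}E,&\partial_vn_-&=-\frac{3Er_u\,\mu}{(1+r^2)^2}.\label{minus}
\end{align}
For the second identity in \eqref{plus}, one uses $\partial_u(r_{vv}-2\rho_vr_v)=-\frac12E(rR_v+3Rr_v)$ and eliminates $R_v$ with the first. The pair \eqref{minus} follows by symmetry. On $v=0$ we have $\mu=n_-=0$. As $u\to-\infty$, the asymptotics give $n_+\to T\ge0$ and $\mu\to F'\ge0$.

\begin{lemma}\label{lem:pos}
If $r_v>0$ on $\{u\le u_1\}$, then $\mu\ge0$ and $n_+\ge0$ there. If $r_u<0$ on $\{v\le v_2\}$, then $\mu\ge0$ and $n_-\ge0$ there.
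\end{lemma}

\begin{proof}
In the first case, write the first equation of \eqref{plus} as
\[
\mu_v+j\mu=\frac{n_+}{r_v},\qquad j=\frac{n_+}{r_v\sqrt{1+r^2}},
\]
and regard $j$ as a known function. With the integrating factor $\exp\int j\,dv$, the pair \eqref{plus} becomes a linear Volterra system for $(\mu,n_+)$. Its kernels are nonnegative, and so is its source $T$. On bounded $v$-intervals the $v$-kernel is bounded, and the $u$-kernel is $O(u^{-4})$ at $-\infty$. The Neumann series therefore converges, and its terms are nonnegative.

In the second case, use \eqref{minus} in the same way, with $r_v$ replaced by $-r_u$ and with source $F'$. The integrals at $u=-\infty$ converge because $n_-=O(u^{-4})$.
\end{proof}

We claim that $r_v>0$ for all $u<u_c$. Fix $u_2<u_c$, and choose $\bar v$ so that $\chi_v(u_2,v)<0$ for $v\ge\bar v$. Since $\chi_{uv}>0$, we have $\chi_v<0$, and hence $r_v>0$, on $\{u\le u_2,\ v\ge\bar v\}$. Also $r_v>0$ for $v\le0$, and for sufficiently negative $u$ with $0\le v\le\bar v$. So the zeros of $r_v$ in $\{u\le u_2\}$ form a compact set.

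If this set is not empty, let $u_1$ be the smallest value of $u$ on it. Lemma~\ref{lem:pos} and continuity give $n_+\ge0$ on the ray $u=u_1$. Thus
\[
\partial_v\left(\frac{r_v}E\right)=-\frac{n_+}{E\sqrt{1+r^2}}\le0
\]
on that ray. After its zero, $r_v$ cannot become positive again. This contradicts $r_v(u_1,\bar v)>0$ and proves the claim. The same argument, with $\partial_u(r_u/E)=n_-/(E\sqrt{1+r^2})$, gives $r_u<0$ for all $v<v_c$. By Lemma~\ref{lem:pos}, $R\ge0$ in both exteriors.

It remains to bound $y$ from above. At a point with $u<u_c$ and $y>1$, we have $r_u>0$. Follow the ray of constant $u$ back to the nearest point $q$ where $r_u=0$. Along this segment $\mu_v\le0$ by \eqref{plus}, so $y\le\mu\le\mu(q)=\sqrt{1+r(q)^2}$. At $q$ we have $\Omega_{uv}\ge0$, which means $r(q)\le0$. Moreover $r(q)\ge r(u,0)=-u/2>-u_c/2$. Hence $y\le\sqrt{1+u_c^2/4}$.

At a point with $v<v_c$ and $y>1$, follow the ray of constant $v$ back to the nearest zero $q$ of $r_v$. Now \eqref{minus} gives $y\le\sqrt{1+r(q)^2}$, and $\Omega_{uv}(q)\le0$ gives $r(q)\ge0$. Choose $U$ so that $r_v>0$ for $u\le-U$ and $0\le v\le v_c$. Since $r_u<0$, we have $r(q)\le\max_{0\le v\le v_c}r(-U,v)$. This proves (b).

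\subsection{Geodesic completeness}

The inequality $R\ge0$ means $\rho_{uv}\ge0$. We integrate it from $u=-\infty$ in the first exterior and from $v=0$ in the second. By continuity,
\[
\rho_v\ge0\quad\text{for }u\le u_c,\qquad \rho_u\ge0\quad\text{for }v\le v_c .
\]
Consider a future-inextendible causal geodesic. There are three cases.
\begin{itemize}
\item If $u$ and $v$ are both bounded above, it ends on $\Gamma$ and is complete by Theorem~\ref{thm:local}.
\item If $v\to\infty$, it lies in $\{u\le u_c\}$. Equation \eqref{geo}, which also holds for null geodesics, gives $\ddot v\le0$. So $v$ grows at most linearly in the affine parameter, which must be unbounded.
\item If $u\to\infty$, it lies in $\{v\le v_c\}$, and the same argument applies with $\ddot u\le0$.
\end{itemize}
Towards the past, a causal geodesic either enters the flat region or has $u\to-\infty$ with $v$ bounded. In the latter case $\rho_u=\int_0^v\rho_{uv}\,dv'=O(|u|^{-3})$. Then \eqref{geo} bounds $|\dot u|$, and the geodesic is complete.

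Finally, every causal curve lies in the closure of an exterior or in a set $\D\cap\{u\le\bar u,\ v\le\bar v\}$. The curvature is bounded on the former by (b). It is bounded on the latter by Theorem~\ref{thm:local}(a) and the asymptotics at $u=-\infty$. This completes the proof of Theorem~\ref{thm:collapse}.\qed

\section{The backreacted Schwarzschild geometry}

We now consider the static Boulware solutions of \cite{RMN,MRN}, which depend only on $x$ and have $T_\pm=0$.

\begin{theorem}\label{thm:static}
For every $M>0$ there is a static solution $(A^M,B^M)$ asymptotic to the Schwarzschild geometry of mass $M$. It is defined for all $x\in\mathbb R$, and $r$ increases from $-\infty$ to $+\infty$. It is horizonless and geodesically complete, and its curvature is bounded. If any nonzero smooth pulse $T\ge0$ of compact support is injected across a ray $u=u_0$, as in \eqref{inject} below, the solution develops a de Sitter infinity.
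\end{theorem}

\begin{proof}
With primes now denoting $x$-derivatives of static fields, \eqref{AB} implies $A'B'=-e^{2\rho}$. Put
\[
r=\sinh\theta,\qquad A'=e^{\rho-\theta+\delta},\qquad B'=-e^{\rho+\theta-\delta},\qquad z=\tanh\delta .
\]
Then \eqref{AB} is equivalent to
\begin{equation}\label{ode}
\frac{dz}{dr}=-\frac{rz(1-z^2)}{(1+r^2)(1-\sigma z)},\qquad
\frac{d\rho}{dr}=\frac z{\sqrt{1+r^2}\,(1-\sigma z)},\qquad
\frac{dr}{dx}=e^\rho\frac{1-\sigma z}{\sqrt{1-z^2}} .
\end{equation}
The function $Z=z\sqrt{1+r^2}$ satisfies
\[
\frac{d\ln Z}{dr}=\frac{rz(z-\sigma)}{(1+r^2)(1-\sigma z)} .
\]
In the variable $1/r$, this equation is regular at $r=+\infty$. It has a unique solution with $Z(\infty)=GM$, and normalizing $\rho(\infty)=0$ gives $e^{2\rho}=1-2GM/r+O(r^{-2})$.

The constants $z=0$ and $z=1$ solve the first equation of \eqref{ode}. Our solution is trapped between them, so it exists for all real $r$. Its maximum is $z(0)<1$. Equation \eqref{ode} then shows that $z$ decays at least as a power of $|r|$. Hence $d\ln Z/dr$ is integrable, and $z=O(1/|r|)$ at both ends.

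It follows that $\rho$ is bounded and that $dr/dx$ lies between two positive constants. So $x$ covers $\mathbb R$ and there is no horizon. The conserved Killing energy bounds $\dot u$ and $\dot v$ along each geodesic, which gives completeness. The curvature
\[
R=\frac2{1+r^2}\left[1-\frac{(1-\sigma z)^2}{1-z^2}\right]
\]
is bounded and vanishes at both ends.

For the last statement, take $T$ supported in $v\ge0$ and keep the static data on $v=0$. On $u=u_0$ prescribe
\begin{equation}\label{inject}
A=A^M,\qquad B=B^M+F(v),\qquad F_{vv}-2A^M_v(u_0,v)F_v=2T,
\end{equation}
with $F=0$ for $v\le0$. By \eqref{AB}, these data have $T_+=T$ and $T_-=0$. They tend to the static data on compact sets as $T\to0$. Since $A^M_v>0$, we have $F_v\ge2\int_0^vT$, and so $F\to\infty$. The comparison principle gives $\chi-\chi^M\ge F/2$ and $(\chi-\chi^M)_u\ge0$. The function $\chi^M$ is bounded on the squares $[t,t+1]^2$, uniformly in $t$. By Lemma~\ref{lem:liouville}, these squares cannot all lie in $\D$. Thus $\Gamma\ne\emptyset$, and Theorem~\ref{thm:local} applies.
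\end{proof}

\section{A few comments on $C<0$}

Theorem~\ref{thm:local} also applies to Strominger's model \cite{Strominger}, which is constructed so that the ghosts do not contribute to the Hawking flux at leading order. With $N$ matter fields and $q=N/24\in(0,1)$, its conformal-gauge Lagrangian is
\[
e^{-2\phi}\left(2\rho_{uv}-4\phi_u\phi_v+\lambda^2e^{2\rho}\right)-2q\rho_u\rho_v+2(\rho-\phi)_u(\rho-\phi)_v .
\]
Up to a total derivative, this equals $2(1-q)(\chi_u\chi_v-\Omega_u\Omega_v+E)$, whose field equations are \eqref{sys}. Here, up to additive constants,
\begin{gather*}
\chi=\rho-\frac{e^{-2\phi}+2\phi}{2(1-q)},\qquad h=\frac{e^{-2\phi}+2q\phi}{2(1-q)},\\
\frac{d\Omega}{d\phi}=\frac{\sqrt{(e^{-2\phi}-q)^2+q(1-q)}}{1-q},
\end{gather*}
and $\V=2\lambda^2e^{-2\phi}/(1-q)$. The field $\Omega$ ranges over $\mathbb R$ and $|dh/d\Omega|<1$. The only critical point of $h$ is its minimum at $e^{-2\phi}=q$. So (H) holds, and smooth data cannot produce a singularity at finite null coordinates in this model either.

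The interior of a static black hole has constant data on its two horizons. By Lemma~\ref{lem:liouville}, $\Gamma$ is then not empty, and by boost invariance it is a hyperbola $uv=\text{const}$. The interior is therefore nonsingular and asymptotically de Sitter for every mass. This was shown in \cite{Strominger} for small masses and expected there in general.

These results prove part of the universality proposed in \cite{MRN}. The nature of the interior, however, depends on more than the sign of $C$. In the RST model $h$ is linear and has no minimum, and the interior found in \cite{GMNP} contains asymptotically flat regions instead.

The theorems have a definite scope. They concern the two-dimensional metric: its four-dimensional lift degenerates at $r=0$, and we claim no regularity for it. The de Sitter radius is $\ell$, so higher-loop corrections may matter. The interior curvature bound is not claimed to be uniform along the whole of $\Gamma$. Completeness at infinite null coordinates is proved for the collapse data of Theorem~\ref{thm:collapse}, and it uses $T\ge0$. Lastly, the black hole of Theorem~\ref{thm:collapse} does not evaporate, since (b) implies that $r$ is nondecreasing along the horizon $u=u_c$. This agrees with the negative Hawking flux of a Polyakov term with $C<0$ \cite{Strominger}.

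\section{Conclusions}

A negative central charge resolves the two-dimensional Schwarzschild singularity in the full time-dependent theory. Two features of the equations replace exact solvability. The constraints make $e^{-\chi}$ almost convex along light rays, which turns every breakdown of the evolution into a de Sitter infinity. The evolution equations also preserve the ordering of solutions, which controls the global structure of collapse. The horizonless static geometries are regular but unstable. Any positive-energy pulse sent into the vacuum produces a causally geodesically complete black hole with an inflating interior.

\begin{thebibliography}{99}
\bibitem{BD} N.~D. Birrell and P.~C.~W. Davies, \emph{Quantum Fields in Curved Space}, Cambridge University Press (1982).
\bibitem{FFNOS} A.~Fabbri, S.~Farese, J.~Navarro-Salas, G.~J. Olmo and H.~Sanchis-Alepuz, Phys. Rev. D \textbf{73}, 104023 (2006).
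\bibitem{ABCG} J.~Arrechea, C.~Barcel\'o, R.~Carballo-Rubio and L.~J. Garay, \emph{Schwarzschild geometry counterpart in semiclassical gravity}, arXiv:1911.03213.
\bibitem{Strominger} A.~Strominger, Phys. Rev. D \textbf{46}, 4396 (1992), arXiv:hep-th/9205028.
\bibitem{CGHS} C.~G. Callan, S.~B. Giddings, J.~A. Harvey and A.~Strominger, Phys. Rev. D \textbf{45}, R1005 (1992).
\bibitem{PSS} Y.~Potaux, D.~Sarkar and S.~N. Solodukhin, \emph{Quantum states and their back-reacted geometries in 2d dilaton gravity}, arXiv:2112.03855; \emph{Hybrid quantum states in 2d dilaton gravity}, arXiv:2310.18745.
\bibitem{RST} J.~G. Russo, L.~Susskind and L.~Thorlacius, Phys. Rev. D \textbf{46}, 3444 (1992).
\bibitem{GMNP} C.~Garc\'ia-P\'erez, F.~J. Mara\~n\'on-Gonz\'alez, J.~Navarro-Salas and S.~Pla, \emph{Singularity resolution and unitarity in two-dimensional dilaton black holes with negative central charge}, arXiv:2607.07806.
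\bibitem{RMN} A.~del R\'io, F.~J. Mara\~n\'on-Gonz\'alez and J.~Navarro-Salas, \emph{Singularity resolution in spherically reduced 2D semiclassical gravity with negative central charge}, arXiv:2411.10523.
\bibitem{MRN} F.~J. Mara\~n\'on-Gonz\'alez, A.~del R\'io and J.~Navarro-Salas, \emph{Singularity resolution in the backreacted Schwarzschild geometry from 2D matter with negative central charge}, arXiv:2510.02447.
\bibitem{FMM} V.~P. Frolov, M.~A. Markov and V.~F. Mukhanov, Phys. Rev. D \textbf{41}, 383 (1990).
\bibitem{BC} A.~Bilal and C.~G. Callan, Nucl. Phys. B \textbf{394}, 73 (1993).
\bibitem{dA} S.~P. de Alwis, Phys. Lett. B \textbf{289}, 278 (1992).
\bibitem{CF} L.~A. Caffarelli and A.~Friedman, \emph{Differentiability of the blow-up curve for one-dimensional nonlinear wave equations}, Arch. Rational Mech. Anal. \textbf{91}, 83 (1985).
\end{thebibliography}

\end{document}
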